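# Gibbs measures for the focusing nonlinear Schrödinger equation on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Gibbs measure of the focusing nonlinear Schrödinger equation, with a mass cutoff, can be normalized on a compact metric graph with self-adjoint vertex conditions. For the quintic equation, the threshold mass is given by an explicit finite-dimensional minimization, and it can take any value between the critical masses of the half-line and the line. At the threshold mass, an attractive vertex can produce a phase transition in the temperature, which does not occur on the circle. We compute the transition point from the vertex coupling and the total length of the graph. For connected graphs with δ-couplings, which include the Kirchhoff conditions, the criterion is necessary and sufficient for all values of the parameters. Finally, we prove almost sure global well-posedness and invariance of the measure.

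## 1. Introduction

Waves in branched optical fibers and condensates in branched traps are commonly modeled by the focusing nonlinear Schrödinger equation on a metric graph $\Gamma$ [17],

$$
i\partial_t u = Au-|u|^{p-2}u, \qquad p>2, \tag{1}
$$

where $A$ is $-d^2/dx^2$ with suitable conditions at the vertices. The equation conserves the mass $M(u)=\int_\Gamma|u|^2$ and an energy $H(u)$. Its equilibrium at inverse temperature $\beta$ should therefore be described by a measure with formal density

$$
Z^{-1}e^{-\beta H(u)}\,\mathbf 1\{M(u)\le m\}. \tag{2}
$$

The difficulty is that the potential energy has the unfavorable sign, so that the partition function $Z$ may be infinite.

The problem of deciding when $Z<\infty$ was raised for the circle by Lebowitz, Rose and Speer [12]. Bourgain [7] constructed the measure and proved its invariance for $p<6$, and for $p=6$ with small $m$. Oh, Sosoe and Tolomeo [18] completed the solution by showing that, for $p=6$, one has $Z<\infty$ exactly when
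$$m\le m_{\mathbb R}:=\sqrt3\,\pi/2.$$
Analyticity of the partition function and sharp tail asymptotics on the circle were recently studied in [21]. There are also results for large circles [20], fractional dispersion [13] and harmonic traps [19], and a derivation of the measure from quantum Gibbs states [15].

On metric graphs, the existing theory concerns the energy. With Kirchhoff conditions on a compact graph, ground states for $p=6$ exist up to the mass $m_{\mathbb R}/2$ if there is a vertex of degree one, and up to $m_{\mathbb R}$ otherwise [10]; see [2] for non-compact graphs. As far as we know, both the normalizability of (2) and its invariance have remained open on graphs. The proof in [18] relies on Fourier series and on a spectral analysis around the translated and dilated ground states of the line, and neither is adapted to a vertex.

In this work we solve the problem for connected compact graphs with δ-couplings. We also solve it for all other self-adjoint vertex conditions, except at one value of the temperature when the form domain has too many boundary degrees of freedom (see Theorem 1(iii)). The answer differs from that on the circle. For example, suppose that $\Gamma$ has total length $L$ and a vertex of degree one, and that the largest δ-coupling at such a vertex is $\gamma>0$. Then $H$ is unbounded from below on $\{M\le m_{\mathbb R}/2\}$. Nevertheless, for $m=m_{\mathbb R}/2$,

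$$
Z<\infty \iff \beta\gamma<2L/\sqrt3 .
$$

The proof works on path space, as did the original approach in [12]. We split the measure according to $\|u\|_\infty$ and let this value determine a Lagrange multiplier for the mass, in the spirit of the one-dimensional inequalities of Sz.-Nagy [16]. The potential then becomes nonnegative. Each edge can thus be treated by an estimate of Agmon type [3, 9], which we prove with enough precision to retain both the energy of a soliton and the entropy lost on the rest of the graph. On the circle, this gives a short alternative proof of the normalizability theorem of [18].

The paper is organized as follows. Section 2 introduces the vertex conditions and the reference measures. The results on normalizability are stated in Section 3 and proved in Section 4. Invariance is proved in Section 5, and Section 6 contains a discussion.

## 2. Quantum graphs and notation

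### 2.1. Compact metric graphs and vertex conditions

Let $\Gamma$ have $E$ edges with lengths $\ell_e\in(0,\infty)$, and let $L=\sum_e\ell_e$. A function on $\Gamma$ is a collection of complex-valued functions $u_e$ on $[0,\ell_e]$. Its values at the $2E$ ends of the edges form a vector $\operatorname{tr}u\in\mathbb C^{2E}$.

Self-adjoint vertex conditions are described by a complex subspace $\mathcal U\subset\mathbb C^{2E}$ and a Hermitian operator $B$ on $\mathcal U$ [4, Section 1.4]. The operator $A$ is then associated with the form

$$
q(u)=\int_\Gamma|u'|^2-\langle B\operatorname{tr}u,\operatorname{tr}u\rangle
\quad\text{on}\quad
H^1_{\mathcal U}=\Big\{u\in\bigoplus_eH^1(0,\ell_e):\operatorname{tr}u\in\mathcal U\Big\},
$$

and the energy is $H(u)=\frac12q(u)-\frac1p\int_\Gamma|u|^p$. We write
$$\chi=\dim\mathcal U-E.$$

For *δ-couplings*, $\mathcal U$ expresses continuity at the vertices and $\langle B\operatorname{tr}u,\operatorname{tr}u\rangle=\sum_v\gamma_v|u(v)|^2$ with $\gamma_v\in\mathbb R$. In this case $\chi$ is the Euler characteristic, so $\chi\le1$ if $\Gamma$ is connected. The Kirchhoff conditions correspond to $\gamma_v=0$ for all $v$.

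Positive constants $c,C$ may change from line to line. They may depend on $\Gamma,\mathcal U,B,p,\beta,m$ and on fixed auxiliary parameters, but not on the large parameters $k,N,R$ used below.

### 2.2. Gaussian fields and pinned Wiener measures

Let $\lambda_\nu$ and $\varphi_\nu$ be the eigenvalues and orthonormal eigenfunctions of $A$, and fix $\kappa$ with $\kappa^2+A\ge1$. We let $\mu$ be the law of

$$
\beta^{-1/2}\sum_\nu(\kappa^2+\lambda_\nu)^{-1/2}\xi_\nu\varphi_\nu ,
$$

where the real and imaginary parts of the $\xi_\nu$ are independent standard Gaussian variables. For Kirchhoff conditions, this is the complex version of the Whittle–Matérn field of order one in [6].

Identify $\mathbb C$ with $\mathbb R^2$, and consider Brownian motion whose coordinates have variance $1/\beta$ per unit length. Let $W^\ell_{z,z'}$ be the law of its bridge from $z$ to $z'$ on $[0,\ell]$, multiplied by the transition density. Define

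$$
\mathbf W=\int_{\mathcal U}\bigotimes_eW^{\ell_e}_{a_{e,0},a_{e,1}}\,da ,
$$

where $a_{e,0},a_{e,1}$ are the coordinates of $a$ at the two ends of $e$, and $da$ is Lebesgue measure on $\mathcal U$. For $k\ge1$, let $P_k$ be the centered Gaussian measure with Cameron–Martin space $H^1_{\mathcal U}$ and inner product

$$
(f,g)_k=\beta\operatorname{Re}\int_\Gamma(f'\bar g'+k^2f\bar g).
$$

**Lemma 1.** *The measure $\mu$ is a constant multiple of $\exp\{\frac\beta2\langle B\operatorname{tr}u,\operatorname{tr}u\rangle-\frac\beta2\kappa^2M(u)\}\mathbf W$. Further,*

$$
e^{-\beta k^2M/2}\,\mathbf W=D_kP_k,\qquad D_k\ge c\,k^{-\chi}e^{-kL}.
$$

*Proof.* The space $H^1_{\mathcal U}$ is the direct sum of its edgewise affine functions and $\bigoplus_eH^1_0(0,\ell_e)$, and the two summands are orthogonal for the form $\int|u'|^2$. Hence, $e^{-\beta|\operatorname{tr}u|^2/2}\mathbf W$ is a multiple of the Gaussian measure with Cameron–Martin form $\beta(\int|u'|^2+|\operatorname{tr}u|^2)$.

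Multiplying a Gaussian measure by $e^{-F/2}$, where $F$ is a continuous quadratic form, gives a multiple of the Gaussian measure whose Cameron–Martin form is increased by $F$, provided that the new form is coercive; see [5]. This proves both identities.

By Mehler's formula,

$$
\int e^{-\frac{\beta k^2}2\int|u|^2}dW^\ell_{z,z'}
=\frac{\beta k}{2\pi\sinh k\ell}\exp\Big(-\beta k\,\frac{(|z|^2+|z'|^2)\cosh k\ell-2\operatorname{Re}z\bar z'}{2\sinh k\ell}\Big).
$$

Thus, $D_k\ge ck^Ee^{-kL}\int_{\mathcal U}e^{-Ck|a|^2}da\ge ck^{-\chi}e^{-kL}$. ∎

## 3. Gibbs measures on compact metric graphs

We give (2) a meaning by defining

$$
d\rho=\exp\Big(\frac\beta p\int_\Gamma|u|^p+\frac{\beta\kappa^2}2M(u)\Big)\mathbf 1\{M(u)\le m\}\,d\mu ,
$$

and we let $Z\in(0,\infty]$ be the total mass of $\rho$. By Lemma 1, $\rho$ is a constant multiple of

$$
e^{\beta G(u)}\mathbf 1\{M(u)\le m\}\,\mathbf W,\qquad
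G(u)=\frac1p\int_\Gamma|u|^p+\frac12\langle B\operatorname{tr}u,\operatorname{tr}u\rangle, \tag{3}
$$

so the choice of $\kappa$ is irrelevant.

The thresholds are expressed through the function

$$
S(r)=\int_0^rs\sqrt{1-s^4}\,ds,\qquad 0\le r\le1,
$$

for which $S(1)=\pi/8$. For $z\in\mathbb C$, we write $S(z)=S(|z|)$. On the compact set $\mathcal K=\{a\in\mathcal U:\max_i|a_i|\le1\}$, define

$$
\Phi(a)=\frac\pi4+\sum_{i=1}^{2E}S(a_i)-2\max_iS(a_i),\qquad \Phi_*=\min_{\mathcal K}\Phi .
$$

Finally, set

$$
m_*=2\sqrt3\,\Phi_*,\qquad
b=\max\{\langle Ba,a\rangle:a\in\mathcal K,\ \Phi(a)=\Phi_*\},\qquad
\beta_*=\begin{cases}\dfrac{2L}{\sqrt3\,b},&b>0,\\[4pt] \infty,&b\le0.\end{cases}
$$

Since $\pi/8\le\Phi_*\le\Phi(0)=\pi/4$, we have $m_{\mathbb R}/2\le m_*\le m_{\mathbb R}$. Note that $m_*$ depends only on $\mathcal U$, and that the edge lengths enter $\beta_*$ only through their sum.

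**Theorem 1.** *Let $\beta,m>0$.*

1. *If $2<p<6$, then $Z<\infty$. If $p>6$, then $Z=\infty$.*
2. *If $p=6$, then $Z<\infty$ for $m<m_*$ and $Z=\infty$ for $m>m_*$.*
3. *If $p=6$ and $m=m_*$, then $Z<\infty$ for $\beta<\beta_*$ and $Z=\infty$ for $\beta>\beta_*$. If $\beta=\beta_*$ and $\chi\le1$, then $Z=\infty$.*

We refer to the three parts as (i), (ii) and (iii). For δ-couplings, they leave no case undecided.

**Corollary 1.** *Let $p=6$, and let $\Gamma$ be connected with δ-couplings $\gamma_v$.*

- *If $\Gamma$ has a vertex of degree one, then $m_*=m_{\mathbb R}/2$. Let $\gamma$ be the largest coupling at such a vertex.*
- *Otherwise, $m_*=m_{\mathbb R}$. Let $\gamma$ be the largest coupling at a vertex of degree two, or zero if there is no such vertex.*

*Then $Z<\infty$ if and only if either $m<m_*$, or $m=m_*$ and $\beta\gamma<2L/\sqrt3$.*

In particular, the Kirchhoff measure is normalizable at the threshold mass on every compact graph, and couplings at vertices of degree three or more never affect normalizability. The same constants also describe the tail of the measure.

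**Theorem 2.** *If $p=6$, $m=m_*$ and $\beta<\beta_*$, then*

$$
\lim_{h\to\infty}h^{-2}\log\rho(\|u\|_\infty>h)=\frac{\beta b}2-\frac L{\sqrt3}.
$$

We claim no novelty for this statement on the circle, where sharp tails are studied in [21].

**Example 1.** Let $\Gamma$ be a single edge with the condition $u(0)=\eta u(\ell)$, where $\eta>1$. Then $\Phi=\pi/4-S(r)+S(r/\eta)$ with $r=|u(0)|$, and the minimum is attained at $r^4=\eta^4/(1+\eta^4)$. This gives

$$
m_*=\sqrt3\Big(\frac\pi4+\arcsin\frac1{\sqrt{1+\eta^4}}\Big),
$$

so every value between $m_{\mathbb R}/2$ and $m_{\mathbb R}$ occurs. The deterministic problem with this condition on the line is studied in [1].

## 4. Proofs of the results in Section 3

Unless otherwise stated, $p=6$ in this section. We let $k$ be large and write $h_k=3^{1/4}k^{1/2}$.

### 4.1. The upper bound

Consider the shells
$$\mathcal S_k=\{u:\ 1-2/k\le\|u\|_\infty/h_k\le1-1/k\}.$$
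Since $(k-1)/\sqrt{k+1}\le(k-1)/\sqrt k$, the shells with integer $k$ cover all large values of $\|u\|_\infty$.

**Proposition 1.** *As $k\to\infty$,*

$$
\rho(\mathcal S_k)\le\exp\Big(\frac{\beta k^2}2(m-m_*)+\Big(\frac{\sqrt3}2\beta b-L\Big)k+o(k)\Big).
$$

The proof uses the rescaling $u_e(x)=h_kv_e(kx)$, for which we need some notation. Let

$$
n=\sqrt3\beta k^2,\qquad m_0=m/\sqrt3,\qquad \delta=n^{-2},\qquad U(z)=\tfrac12|z|^2(1-|z|^4).
$$

Let $\mathsf P_z$ be the law of planar Brownian motion $v$ started at $z$, whose coordinates have variance $1/n$ per unit time. Its transition density is $g_t(z,z')=\frac n{2\pi t}e^{-n|z-z'|^2/2t}$, and we denote the corresponding pinned measures by $\widetilde W^T_{z,z'}$.

We call a path *admissible* if $|v|\le1-1/k$ and $\int|v|^2\le m_0$. We call it *calm* on an interval if $|v|\le1/2$ there.

**Lemma 2.** *Let $\delta\le T\le kL$ and $|z|,|z'|\le1$, and let $\mathcal C$ be the set of admissible paths on $[0,T]$. Then*

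$$
\int_{\mathcal C}e^{-n\int U(v)}d\widetilde W^T_{z,z'}\le\exp\big(-T-nS(z)+nS(z')+C\sqrt k\big). \tag{4}
$$

*If $J\subset[0,T]$ is an interval of length $\sqrt k$, and $\mathcal C_J$ is the set of admissible paths that are calm on $J$, then*

$$
\int_{\mathcal C_J}e^{-n\int U(v)}d\widetilde W^T_{z,z'}\le\exp\big(-T-nS(z)-nS(z')+C\sqrt k\big). \tag{5}
$$

*Proof.* The function $S$ is smooth on the open unit disc. For $r=|z|\le1-1/k$, we have $1-r^4\ge1/k$, and therefore

$$
|\nabla S|^2=2U,\qquad \tfrac12\Delta S=\sqrt{1-r^4}-\frac{r^4}{\sqrt{1-r^4}}\ge1-2\sqrt k\,r^2 .
$$

Let $\theta:[0,t]\to[0,1]$ be a deterministic $C^1$ function, and define

$$
\mathcal E_t=\exp\Big(-n\int_0^t\theta\,\nabla S(v)\cdot dv-\frac n2\int_0^t\theta^2|\nabla S(v)|^2\Big).
$$

Here $S$ is modified outside the disc of radius $1-1/k$ to a smooth function with compact support, so that $\mathcal E_t$ has mean one under $\mathsf P_z$. Itô's formula for $\theta S(v)$ shows that, on admissible paths,

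$$
e^{-n\int_0^tU}\le\mathcal E_t\exp\Big(n\theta(t)S(v_t)-n\theta(0)S(z)-\int_0^t\theta+2m_0\sqrt k-n\int_0^t\big[(1-\theta^2)U+\theta'S\big]\Big). \tag{6}
$$

To prove (4), take $t=T-\delta$ and $\theta\equiv1$. Since $U\ge0$ on admissible paths, the left-hand side of (4) is at most the $\mathsf P_z$-expectation of $e^{-n\int_0^tU}g_\delta(v_t,z')$ over paths that are admissible on $[0,t]$. The function $S$ is 1-Lipschitz on the unit disc, so that

$$
g_\delta(w,z')e^{nS(w)}\le(n/\delta)\,e^{n\delta/2}e^{nS(z')},\qquad |w|\le1 .
$$

Combining this with (6) gives (4), since powers of $k$ can be absorbed in $e^{C\sqrt k}$.

For (5), let $t_0$ be the midpoint of $J$. Let $F(w)$ be the integral of $e^{-n\int U}$ against $\widetilde W^{t_0}_{z,w}$, over admissible paths that are calm on $J\cap[0,t_0]$. We use (6) with

$$
t=t_0-\delta,\qquad\theta(y)=1-e^{(y-t)/2}.
$$

Then $\theta(t)=0$, $\int_0^t\theta\ge t_0-3$ and $\theta'=-(1-\theta)/2$. Hence,

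$$
(1-\theta^2)U+\theta'S\ge(1-\theta)(U-S/2).
$$

The right-hand side is nonnegative on $J$, because $U\ge\frac{15}{32}r^2$ and $S\le r^2/2$ for $r\le1/2$. To the left of $J$, we have $1-\theta\le2e^{-\sqrt k/4}$. For large $k$, it follows that $n\int_0^t[(1-\theta^2)U+\theta'S]\ge-1$ and $n\theta(0)S(z)\ge nS(z)-1$. Since $g_\delta\le n/\delta$, we obtain

$$
F(w)\le\exp\big(-t_0-nS(z)+C\sqrt k\big).
$$

By time reversal, the corresponding integral over $[t_0,T]$ is at most $\exp(-(T-t_0)-nS(z')+C\sqrt k)$. Multiplying the two bounds and integrating over $|w|\le1/2$ gives (5). ∎

Let $\mathcal J$ be the family of intervals $[j\sqrt k,(j+1)\sqrt k]$ with integers $1\le j\le k^{1/4}$. We call a path on $[0,k\ell_e]$ *regular* if it is calm on some $J\in\mathcal J$ and satisfies $|v_t-v_{t'}|\le1/k$ whenever $|t-t'|\le2\delta$.

**Lemma 3.** *Let $T=k\ell_e$. Uniformly in $z$ and $z'$, the admissible paths that are not regular have $\widetilde W^T_{z,z'}$-measure at most $\exp(-cnk^{1/4})$.*

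*Proof.* An event determined by the path on $[0,3T/4]$ has pinned measure at most $n$ times its $\mathsf P_z$-probability, since $g_{T/4}\le n$. By time reversal, the analogous statement holds for $[T/4,T]$.

Suppose that an admissible path is not calm on $J$. By the mass bound, every subinterval of $J$ of length $17m_0$ contains a point where $|v|\le1/4$. The path therefore has an increment of size at least $1/4$ within $J$, over a time at most $17m_0$. By the reflection principle, such an increment occurs with $\mathsf P_z$-probability at most $C\sqrt k\,e^{-cn}$. These events are independent for different $J\in\mathcal J$, and all the intervals lie in $[0,3T/4]$. This gives the stated bound for paths that are not calm on any $J$.

Similarly, an increment larger than $1/k$ over a time at most $2\delta$ has probability at most $C(T/\delta)e^{-cn/(k^2\delta)}\le e^{-cn^2}$. Such an increment occurs within $[0,3T/4]$ or within $[T/4,T]$, which completes the proof. ∎

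*Proof of Proposition 1.* Under the rescaling, $\mathbf W$ becomes $(\sqrt3k)^\chi$ times the measure built in the same way from the $\widetilde W^{k\ell_e}$. The cutoff becomes $\int|v|^2\le m_0$, and

$$
\frac\beta6\int|u|^6=\frac n2\int|v|^2-n\int U(v)\le\frac{\beta k^2m}2-n\int U(v).
$$

By (3), we thus have

$$
\rho(\mathcal S_k)\le k^Ce^{\beta k^2m/2}\int_{\mathcal K}e^{\frac{\sqrt3}2\beta k\langle Ba,a\rangle}I(a)\,da . \tag{7}
$$

Here $I(a)$ is the integral of $e^{-n\int U}$ against $\bigotimes_e\widetilde W^{k\ell_e}_{a_{e,0},a_{e,1}}$, over fields that are admissible on each edge and satisfy $\|v\|_\infty\ge1-2/k$. We claim that

$$
I(a)\le\exp\big(-kL-n\Phi(a)+C\sqrt k\big),\qquad a\in\mathcal K. \tag{8}
$$

Each pinned measure has total mass at most $n$, and $\Phi$ is bounded. By Lemma 3, it therefore suffices to consider fields that are regular on every edge.

Divide each edge into intervals with lengths in $[\delta,2\delta]$. By regularity, there is an interior division point $y$ at which $w=v(y)$ satisfies $|w|\ge1-3/k$, and then

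$$
nS(w)\ge n\pi/8-Cnk^{-3/2}\ge n\pi/8-C\sqrt k .
$$

Fix $y$ and one calm interval on each edge. There are at most $k^C$ such choices.

The point $y$ does not belong to the calm interval of its edge, so it splits this edge into two pieces, one of which contains the calm interval. We apply (5) to that piece and to all other edges. The remaining piece runs from $y$ to some end $j$, and there we apply (4) with $z=w$ and $z'=a_j$. Integrating over $w$, we obtain the bound

$$
\exp\Big(-kL-n\Big[\frac\pi4+\sum_{i\ne j}S(a_i)-S(a_j)\Big]+C\sqrt k\Big).
$$

The expression in brackets is at least $\Phi(a)$, which proves (8).

Finally, fix $\varepsilon>0$. On the compact set $\{a\in\mathcal K:\langle Ba,a\rangle\ge b+\varepsilon\}$, the function $\Phi-\Phi_*$ has a positive lower bound. Since $n$ is of order $k^2$, for large $k$ we get

$$
\sup_{a\in\mathcal K}\Big[\frac{\sqrt3}2\beta k\langle Ba,a\rangle-n\Phi(a)\Big]\le\frac{\sqrt3}2\beta k(b+\varepsilon)-n\Phi_* .
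$$

The result follows from (7), (8) and the identity $n\Phi_*=\beta k^2m_*/2$. ∎

### 4.2. The lower bound

Fix $a\in\mathcal K$ with $\Phi(a)=\Phi_*$ and $\langle Ba,a\rangle=b$. We first show that $a$ is the boundary value of a soliton with mass $m_*$.

**Lemma 4.** *There are $Q_k\in H^1_{\mathcal U}$ and points $x_k$ with $\operatorname{tr}Q_k=h_ka$ and $|Q_k(x_k)|=h_k$, such that, up to errors $O(e^{-ck})$,*

$$
M(Q_k)=m_*,\qquad\frac12\int|Q_k'|^2=\frac16\int|Q_k|^6=\frac{k^2m_*}4 . \tag{9}
$$

*Further, there are functions $r_k$ with $\|r_k\|_2\le Ce^{-ck}$ such that*

$$
(Q_k,w)_k=\beta\operatorname{Re}\int(|Q_k|^4Q_k+r_k)\bar w,\qquad w\in H^1_{\mathcal U}. \tag{10}
$$

*Proof.* The function $\psi(y)=(\cosh2y)^{-1/2}$ satisfies $\psi''=\psi-3\psi^5$ and $\psi'^2=\psi^2-\psi^6$.

Suppose first that $a\ne0$. Choose $j$ with $|a_j|$ maximal, and set $\epsilon_j=-1$ and $\epsilon_i=1$ for $i\ne j$. If $a_i\neq0$, define

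$$
v_i(y)=\frac{a_i}{|a_i|}\psi(y+\epsilon_iy_i),\qquad y\ge0,
$$

where $y_i\ge0$ solves $\psi(y_i)=|a_i|$. If $a_i=0$, let $v_i=0$. In both cases, $v_i(0)=a_i$ and $v_i'(0)=-\epsilon_i\nabla S(a_i)$.

Extend $S$ by the constant $\pi/8$ outside the unit disc, so that $S\in C^1(\mathbb C)$. This also extends $\Phi$ to $\mathcal U$. If $a'\in\mathcal U\setminus\mathcal K$, then $\Phi(a')\ge\Phi(a'/\max_i|a_i'|)$. Consequently, on all of $\mathcal U$,

$$
\frac\pi4+\sum_i\epsilon_iS(a_i')\ge\Phi(a')\ge\Phi_* ,
$$

with equality at $a'=a$. The derivative of the left-hand side therefore vanishes at $a$, which means that

$$
\operatorname{Re}\sum_iv_i'(0)\overline{a_i'}=0\qquad\text{for all }a'\in\mathcal U. \tag{11}
$$

Below, integrals of $v$ are summed over the $2E$ half-lines. Integration by parts and (11) with $a'=a$ give $\int(|v'|^2+|v|^2-3|v|^6)=0$. Together with $|v'|^2=|v|^2-|v|^6$, this yields

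$$
\int|v'|^2=\int|v|^6=\frac12\int|v|^2 .
$$

Since $|v'|^2=|\frac d{dy}S(v)|$, the common value is $2S(1)-S(a_j)+\sum_{i\ne j}S(a_i)=\Phi_*$.

Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to one near zero, and supported in $[0,\min_e\ell_e/2)$. At distance $x$ from the end $i$, set $Q_k=h_k\zeta(x)v_i(kx)$, and let $Q_k=0$ elsewhere. Take $x_k$ at distance $y_j/k$ from the end $j$. Scaling and the exponential decay of $\psi$ give (9). Integration by parts gives (10), where the boundary terms vanish by (11).

If $a=0$, then $\Phi_*=\pi/4=\int_{\mathbb R}\psi'^2$. We then take $Q_k(x)=h_k\zeta(|x-x_k|)\psi(k(x-x_k))$, where $x_k$ is the midpoint of a fixed edge. The same computations apply. ∎

**Proposition 2.** *Let $m=m_*$. There is a constant $K$ such that, for all large $k$ and all $\vartheta\in\mathbb R$, the set*

$$
\mathcal A_{k,\vartheta}=\Big\{u:\ |\operatorname{tr}u-e^{i\vartheta}h_ka|+|u(x_k)-e^{i\vartheta}Q_k(x_k)|\le Kk^{-1/2}\Big\}
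$$

*satisfies*

$$
\rho(\mathcal A_{k,\vartheta})\ge c\,k^{-\chi-1}\exp\Big(\Big(\frac{\sqrt3}2\beta b-L\Big)k\Big).
$$

*Proof.* Since $\rho$ is invariant under multiplication by $e^{i\vartheta}$, we may assume that $\vartheta=0$. Write $Q=Q_k$, let $w$ have law $P_k$, and define the event

$$
\mathcal G=\{Q+w\in\mathcal A_{k,0},\ \ m_*-k^{-2}\le M(Q+w)\le m_*\}.
$$

By (3), Lemma 1 and the Cameron–Martin formula,

$$
\rho(\mathcal A_{k,0})\ge cD_k\,\mathsf E\Big[\exp\Big(\beta G(Q+w)+\frac{\beta k^2}2M(Q+w)-\frac12(Q,Q)_k-(Q,w)_k\Big)\mathbf 1_{\mathcal G}\Big].
$$

The stochastic integral $(Q,w)_k$ is given almost surely by (10). By convexity,

$$
\frac16\int|Q+w|^6\ge\frac16\int|Q|^6+\operatorname{Re}\int|Q|^4Q\bar w .
$$

On $\mathcal G$, we also have $\|w\|_2\le C$ and $\langle B\operatorname{tr}(Q+w),\operatorname{tr}(Q+w)\rangle\ge\sqrt3\,kb-C$. By (9), the exponent is therefore at least $\frac{\sqrt3}2\beta bk-C$ on $\mathcal G$. In view of the bound for $D_k$, it remains to show that $P_k(\mathcal G)\ge c/k$.

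Decompose $w=sQ+\widetilde w$, where $s=(Q,w)_k/(Q,Q)_k$. Then $s$ is a real centered Gaussian variable, with standard deviation of order $1/k$, and it is independent of $\widetilde w$. For $f\in H^1_{\mathcal U}$,

$$
\|f\|_\infty^2\le Ck^{-1}(f,f)_k,\qquad\Big|\int Q\bar f\Big|^2\le Ck^{-2}(f,f)_k .
$$

Hence, $\sup_x\mathsf E|\widetilde w(x)|^2\le C/k$ and $\mathsf E|\int Q\overline{\widetilde w}|^2\le C/k^2$. By Markov's inequality, with probability at least $1/2$,

$$
M(\widetilde w)+\Big|\int Q\overline{\widetilde w}\Big|\le\frac Ck,\qquad|\operatorname{tr}\widetilde w|+|\widetilde w(x_k)|\le Ck^{-1/2}.
$$

Fix such a $\widetilde w$, and let $F(s)=M((1+s)Q+\widetilde w)$. Then $F(0)=m_*+O(1/k)$, and $m_*\le F'(s)\le3m_*$ for $|s|\le1/4$. Thus, $F(s)\in[m_*-k^{-2},m_*]$ on an interval of length at least $ck^{-2}$ contained in $\{|s|\le C/k\}$. The variable $s$ falls in this interval with probability at least $c/k$. When it does, $Q+w\in\mathcal A_{k,0}$, provided that $K$ is a sufficiently large constant. ∎

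### 4.3. Conclusion of the proofs

*Proof of Theorem 1.* On sets where $\|u\|_\infty$ is bounded, $\rho$ has a bounded density with respect to $\mu$. Summing Proposition 1 over integers $k$ therefore shows that $Z<\infty$ if $m<m_*$, or if $m=m_*$ and $\beta<\beta_*$. In both cases, it also gives

$$
\rho(\|u\|_\infty>h)\le Ce^{-ch^2}. \tag{12}
$$

If $2<p<6$, then $|z|^p/p\le\varepsilon|z|^6/6+C_\varepsilon|z|^2$ for every $\varepsilon>0$. The substitution $u=\varepsilon^{-1/4}\widetilde u$ turns the measure with potential $\varepsilon|u|^6/6$ into the quintic measure with parameters $\beta\varepsilon^{-1/2}$ and $m\varepsilon^{1/2}$. Choosing $m\varepsilon^{1/2}<m_*$ proves that $Z<\infty$ and that (12) holds in this case as well.

We turn to divergence. Let $m'<m$ and $f\in H^1_{\mathcal U}$ with $M(f)\le m'$. Shift $\mu$ by $f$, and restrict the integral to the symmetric set $\{\|w\|_2\le\sqrt m-\sqrt{m'}\}$, which has positive $\mu$-measure. The Cameron–Martin formula, Jensen's inequality and convexity of $\int|u|^p$ give

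$$
Z\ge c\,e^{-\beta H(f)},
$$

with $c$ independent of $f$. If $p>6$, a mass-preserving dilation of a bump function inside an edge makes $H(f)\to-\infty$. If $p=6$ and $m>m_*$, take $f=(1+\varepsilon)Q_k$ with $(1+\varepsilon)^2m_*<m'$. By (9),

$$
H(f)=\big((1+\varepsilon)^2-(1+\varepsilon)^6\big)k^2m_*/4+O(k)\to-\infty .
$$

Thus, $Z=\infty$ in both cases.

If $m=m_*$ and $\beta>\beta_*$, the lower bound in Proposition 2 tends to infinity, so $Z=\infty$.

Finally, let $m=m_*$ and $\beta=\beta_*$. Then $b>0$, and hence $a\neq0$. For a large constant $K'$, consider the points $e^{i\vartheta}h_ka$ with

$$
k\in K'\mathbb N,\qquad\vartheta\in(K'/k)\mathbb Z\cap[0,\pi].
$$

Two distinct points, with parameters $k\le k'$, are at distance at least $c|a|K'k^{-1/2}$. The corresponding sets $\mathcal A_{k,\vartheta}$ are therefore disjoint if $K'$ is large enough. There are at least $ck$ values of $\vartheta$ for each $k$, so Proposition 2 gives $Z\ge c\sum_{k\in K'\mathbb N}k^{-\chi}$. This sum diverges when $\chi\le1$. ∎

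*Proof of Corollary 1.* Let $a_v$ be the value at the vertex $v$, and let $d_v$ be its degree. Then

$$
\Phi(a)=\frac\pi4+\sum_vd_vS(a_v)-2\max_vS(a_v).
$$

If there is a vertex of degree one, then $\Phi_*=\pi/8$. The minimizers have modulus one at a single such vertex and vanish elsewhere, so $b=\gamma$.

Otherwise, $\Phi_*=\pi/4$. The minimizers are zero and the vectors in $\mathcal K$ supported at a single vertex of degree two, so $b=\max(\gamma,0)$. Since $\chi\le1$, the result follows from Theorem 1. ∎

*Proof of Theorem 2.* The upper bound follows by summing Proposition 1 over integers $k\ge h^2/\sqrt3$. For the lower bound, note that $\|u\|_\infty\ge h_k-Kk^{-1/2}$ on $\mathcal A_{k,0}$, and apply Proposition 2 with $h_k=h+1$. ∎

## 5. Invariance under the flow

Let $\mathcal H^s$ be the domain of $(\kappa^2+A)^{s/2}$, with norm $\|\cdot\|_{\mathcal H^s}$. Throughout this section, we fix

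$$
r=p+2,\qquad\frac12-\frac1{2r}<s<\frac12 .
$$

Solutions of (1) are understood in the sense of Duhamel's formula.

**Theorem 3.** *Suppose that $2<p<6$, or that $p=6$ and $m<m_*$, or that $p=6$, $m=m_*$ and $\beta<\beta_*$. Then, for $\rho$-almost every initial value, equation (1) has a unique solution in $C(\mathbb R;\mathcal H^s)\cap L^r_{\rm loc}(\mathbb R;L^\infty(\Gamma))$. The resulting flow preserves $\rho$.*

We need two linear facts. The first extends to general vertex conditions, for $\sigma<1/2$, the identification by interpolation in [6, Section 5]. The second is a Strichartz estimate with loss of derivatives, of the type obtained for manifolds in [8]. We prove it by a counting argument in the manner of Zygmund [22].

**Lemma 5.** *For $0\le\sigma<1/2$, we have $\mathcal H^\sigma=\bigoplus_eH^\sigma(0,\ell_e)$ with equivalent norms. Further,*

$$
\|e^{-itA}f\|_{L^r([-1,1];L^\infty)}\le C\|f\|_{\mathcal H^s}. \tag{13}
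$$

*Proof.* The space $\mathcal H^\sigma$ is the interpolation space of order $\sigma$ between $L^2(\Gamma)$ and $H^1_{\mathcal U}$. The latter lies between $\bigoplus H^1_0$ and $\bigoplus H^1$, and both of these give the interpolation space $\bigoplus H^\sigma$ when $\sigma<1/2$ [14, Chapter 1, Section 11]. This proves the first claim.

On $\bigoplus H^1_0$, which has codimension at most $2E$ in $H^1_{\mathcal U}$, the form $q$ is the Dirichlet form. By the min-max principle, the counting functions of $A$ and of the Dirichlet Laplacian differ by at most $2E$. Hence, every unit interval contains at most $C$ of the numbers $k_\nu=\sqrt{\lambda_\nu}$ with $\lambda_\nu\geq1$. On each edge, the corresponding $\varphi_\nu$ is a combination of $e^{\pm ik_\nu x}$ with bounded coefficients. The finitely many remaining eigenfunctions are bounded.

It therefore suffices to estimate, on one edge,

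$$
F=\sum_{N\le k_\nu<2N}c_\nu e^{i(\pm k_\nu x-k_\nu^2t)} .
$$

Suppose that $(k_\nu+k_{\nu'},\,k_\nu^2+k_{\nu'}^2)$ lies in a given unit square. Then $(k_\nu-k_{\nu'})^2$ lies in an interval of length $CN$, so there are at most $C\sqrt N$ such pairs.

On a bounded set, the squared $L^2$ norm of an exponential sum is bounded by the squared $\ell^2$ norm of its coefficients, times a constant multiple of the largest number of frequencies in a unit square. Applying this to $F^2$ and $(\partial_xF)^2$ gives

$$
\|F\|_{L^4_{t,x}}\le CN^{1/8}\|c\|_{\ell^2},\qquad\|\partial_xF\|_{L^4_{t,x}}\le CN^{9/8}\|c\|_{\ell^2}.
$$

Since $\|F\|_{L^\infty_x}^4\le C\|F\|_{L^4_x}^3(\|F\|_{L^4_x}+\|\partial_xF\|_{L^4_x})$, we obtain $\|F\|_{L^4_tL^\infty_x}\le CN^{3/8}\|c\|_{\ell^2}$. We also have $\|F\|_{L^\infty_{t,x}}\le CN^{1/2}\|c\|_{\ell^2}$. Hölder's inequality then gives the factor $N^{1/2-1/(2r)}$ in $L^r_tL^\infty_x$, and summation over dyadic $N$ proves (13). ∎

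*Proof of Theorem 3.* We follow the scheme of Bourgain [7]. To avoid the need for uniform integrability of truncated densities at the threshold, we first prove invariance locally.

Let $\mathcal N(u)=|u|^{p-2}u$. Lemma 5 and the difference-quotient form of the $H^\sigma$ norm give, for $0\le\sigma<1/2$,

$$
\|\mathcal N(u)\|_{\mathcal H^\sigma}\le C\|u\|_\infty^{p-2}\|u\|_{\mathcal H^\sigma},\qquad
\|\mathcal N(u)-\mathcal N(v)\|_2\le C\big(\|u\|_\infty^{p-2}+\|v\|_\infty^{p-2}\big)\|u-v\|_2 . \tag{14}
$$

Let $\Pi_N$ be the projection onto the first $N$ eigenfunctions, with $\Pi_\infty$ the identity, and consider

$$
i\partial_tu=Au-\Pi_N\mathcal N(\Pi_Nu).
$$

Let $\mathbb B_R$, $R\ge1$, be the open ball of radius $R$ in $\mathcal H^s$, and take initial values in $\mathbb B_R$. By (13), (14) and Hölder's inequality in time, the Duhamel map preserves the set

$$
\|u\|_{L^\infty([-\tau,\tau];\mathcal H^s)}+\|\Pi_Nu\|_{L^r([-\tau,\tau];L^\infty)}\le C_0R,\qquad\tau=\tau(R)=cR^{-r(p-2)/4},
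$$

and is a contraction there in the metric of $L^\infty_tL^2$. The set is complete in this metric, as in Kato's method [11], and the constants do not depend on $N$. We thus obtain local flows $\Psi_t^N$ and $\Psi_t=\Psi_t^\infty$. The solutions are continuous in $\mathcal H^s$, because the forcing term belongs to $L^1_t\mathcal H^s$. Uniqueness follows from (14) and Grönwall's inequality.

Fix $\sigma\in(s,1/2)$. Since $\lambda_\nu$ grows like $\nu^2$, we have $\mu(\mathcal H^\sigma)=1$. For $u\in\mathbb B_R\cap\mathcal H^\sigma$, (14) and Grönwall's inequality show that $\Psi^N_tu$ is bounded in $\mathcal H^\sigma$ uniformly in $N$, and that it converges to $\Psi_tu$ in $L^2$. By interpolation, it converges in $\mathcal H^s$ for $|t|\le\tau(R)$.

Define $\rho_N$ like $\rho$, with $\int|\Pi_Nu|^p$ in place of $\int|u|^p$. For finite $N$, the flow $\Psi^N_t$ is global and preserves $\rho_N$. Indeed, it is a finite-dimensional Hamiltonian flow that conserves mass on the range of $\Pi_N$, and it rotates each remaining Gaussian coefficient.

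Let $f$ be a bounded continuous function on $\mathcal H^s$ that vanishes outside $\mathbb B_R$. Put $R'=2C_0R$, and from now on let $\tau=\tau(R')$. For $|t|\le\tau$, the function $f\circ\Psi_t^N$ vanishes outside $\mathbb B_{R'}$, so that

$$
\int_{\mathbb B_{R'}}f\circ\Psi^N_t\,d\rho_N=\int f\,d\rho_N .
$$

Since $\mathcal H^s\subset L^p$, the densities of $\rho_N$ with respect to $\mu$ are uniformly bounded on $\mathbb B_{R'}$ and converge pointwise. By dominated convergence, the identity also holds for $\Psi_t$ and $\rho$. Therefore,

$$
\rho(\Psi_t\mathcal A)=\rho(\mathcal A)\qquad\text{for all Borel sets }\mathcal A\subset\mathbb B_R\text{ and }|t|\le\tau. \tag{15}
$$

On $\{\|u\|_\infty\le h\}$, $h\ge1$, the density of $\rho$ is at most $Ce^{Ch^4}$. Combining (12) with Fernique's theorem, and taking $h=R^{1/4}$, we get

$$
\rho(\mathbb B_R^c)\le Ce^{-ch^2}+Ce^{Ch^4-cR^2}\le Ce^{-c\sqrt R}.
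$$

Let $\Omega_j$ be the set of $u$ with $\Psi_{i\tau}u\in\mathbb B_R$ for $0\le i\le j$. By (15), $\Psi_{j\tau}$ maps $\Omega_{j-1}\setminus\Omega_j$ into $\mathbb B_R^c$ and preserves its measure. For fixed $T>0$ and $j=\lceil T/\tau\rceil$, it follows that

$$
\rho(\Omega_j^c)\le(j+1)\rho(\mathbb B_R^c)\to0\qquad\text{as }R\to\infty .
$$

On $\Omega_j$, the solution exists up to time $T$ and $\Psi_t$ preserves $\rho$ for $0\le t\le T$. The same argument applies to negative times, and $T$ is arbitrary, which completes the proof. ∎

## 6. Discussion

We have located the boundary of the normalizable region for the focusing Gibbs measure on compact metric graphs, and we have shown that the measure is invariant there. At the threshold mass, the criterion compares two terms of the same order. A soliton of width $1/k$ gains the energy $\sqrt3\,bk/2$ from a vertex, while the rest of the graph loses the entropy $Lk$. On the circle, only the second term is present, which accounts for the normalizability found in [18].

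One case is not decided here: $p=6$, $m=m_*$ and $\beta=\beta_*$, for vertex conditions with $\chi\ge2$. It cannot occur for δ-couplings on a connected graph. Settling it would require the polynomial prefactor in Proposition 1, and hence information on the degeneracy of the minimizers of $\Phi$. It would also be interesting to replace $A$ by a fractional power. The reference field is then generally not Markov, so the edgewise argument of Section 4.1 does not apply.

## References

1. Adami, R., Boni, F., Nakamura, T. and Ruighi, A. (2025). An explicitly solvable NLS model with discontinuous standing waves. Preprint.
2. Adami, R., Serra, E. and Tilli, P. (2017). Negative energy ground states for the $L^2$-critical NLSE on metric graphs. *Comm. Math. Phys.* **352**.
3. Agmon, S. (1982). *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations.* Princeton University Press.
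4. Berkolaiko, G. and Kuchment, P. (2013). *Introduction to Quantum Graphs.* American Mathematical Society.
5. Bogachev, V. I. (1998). *Gaussian Measures.* American Mathematical Society.
6. Bolin, D., Simas, A. B. and Wallin, J. (2024). Gaussian Whittle–Matérn fields on metric graphs. *Bernoulli* **30**. arXiv:2205.06163.
7. Bourgain, J. (1994). Periodic nonlinear Schrödinger equation and invariant measures. *Comm. Math. Phys.* **166**.
8. Burq, N., Gérard, P. and Tzvetkov, N. (2004). Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds. *Amer. J. Math.* **126**.
9. Carmona, R. and Simon, B. (1981). Pointwise bounds on eigenfunctions and wave packets in $N$-body quantum systems. V. *Comm. Math. Phys.* **80**.
10. Dovetta, S. (2018). Existence of infinitely many stationary solutions of the $L^2$-subcritical and critical NLSE on compact metric graphs. *J. Differential Equations* **264**.
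11. Kato, T. (1987). On nonlinear Schrödinger equations. *Ann. Inst. H. Poincaré Phys. Théor.* **46**.
12. Lebowitz, J. L., Rose, H. A. and Speer, E. R. (1988). Statistical mechanics of the nonlinear Schrödinger equation. *J. Statist. Phys.* **50**.
13. Liang, R. and Wang, Y. (2021). Gibbs measure for the focusing fractional NLS on the torus. arXiv:2109.05626.
14. Lions, J.-L. and Magenes, E. (1972). *Non-Homogeneous Boundary Value Problems and Applications I.* Springer.
15. Lü, L., Nam, P. T. and Zhu, R. (2026). Derivation of the focusing $\Phi^6_1$ measure in the optimal mass regime from many-body quantum Gibbs states. arXiv:2605.25755.
16. Sz.-Nagy, B. (1941). Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung. *Acta Sci. Math. (Szeged)* **10**.
17. Noja, D. (2014). Nonlinear Schrödinger equation on graphs: recent results and open problems. *Philos. Trans. Roy. Soc. A* **372**.
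18. Oh, T., Sosoe, P. and Tolomeo, L. (2022). Optimal integrability threshold for Gibbs measures associated with focusing NLS on the torus. *Invent. Math.* **227**.
19. Robert, T., Seong, K., Tolomeo, L. and Wang, Y. (2022). Focusing Gibbs measures with harmonic potential. arXiv:2212.11386.
20. Tolomeo, L. and Weber, H. (2023). Phase transition for invariant measures of the focusing Schrödinger equation. arXiv:2306.07697.
21. Zhang, C., Zhao, L. and Zong, Y. (2026). Thermodynamic analyticity, Gevrey singularities, and soliton condensation for the focusing quintic NLS Gibbs ensemble. arXiv:2612.01139.
22. Zygmund, A. (1974). On Fourier coefficients and transforms of functions of two variables. *Studia Math.* **50**.
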